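\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbf T}
\newcommand{\mass}{\mathbf M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\hM}{\widehat M}
\newcommand{\hF}{\widehat F}
\newcommand{\hX}{\widehat X}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\weakstarto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
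\DeclareMathOperator{\spt}{spt}

\title{Nodal limits of quasiregular curves in arbitrary targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Gromov's compactness theorem for $K$-quasiregular $\omega$-curves into an arbitrary Riemannian manifold, where $\omega$ is any continuous non-vanishing form. A family of such curves is precompact for bubble tree convergence if and only if its graphs have locally uniformly bounded volume. The limit has no necks, and mass can be lost only at infinity. When the energy is bounded, a bound on the angle to $\omega$ can replace the bound on the distortion. We also determine how fast the geometry of a complete target may degenerate before the conclusion of the theorem of Pankka and Pim fails: control at scale $\rho(t)$ at distance $t$ suffices if and only if $\int^\infty\rho^{n-1}=\infty$.
\end{abstract}

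\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a classical theorem of Bishop \cite{Bishop}, analytic sets of a fixed pure dimension and of locally uniformly bounded volume subconverge to an analytic set. The geometry of the ambient manifold plays no role. Gromov's compactness theorem \cite{Gromov} asks more of the target, but it gives convergence of maps, once spheres are added to the domain. Pankka and Pim \cite[Theorem 1.2]{PP} gave the following version of Gromov's theorem for quasiregular curves.
\begin{quote}
Suppose that $N$ has bounded geometry and that $\omega$ is a smooth closed $n$-form with comass between a positive constant and one. Let $F_k\colon X\to N$ be $K$-quasiregular $\omega$-curves with locally uniformly bounded energy, and suppose that $(F_k(x_0))$ is bounded for some $x_0$. Then there are a bubble tree $\pi\colon\hX\to X$, finite over each point, and a $K$-quasiregular $\omega$-curve $\hF\colon\hX\to N$ such that, along a subsequence, $F_k\to\hF$ locally uniformly off a discrete set and $\star F_k^*\omega\weakstarto\pi_*(\star\hF^*\omega)$.
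\end{quote}

Throughout, $2\le n\le m$, $M$ is a connected oriented Riemannian $n$-manifold, $N$ is a Riemannian $m$-manifold, and $\omega$ is a continuous nowhere vanishing $n$-form on $N$. Manifolds are second countable and have no boundary, but need not be complete. As in \cite{Pankka}, a continuous map $F\in W^{1,n}_{\rm loc}(M,N)$ is a \emph{$K$-quasiregular $\omega$-curve} if
\begin{equation}\label{eq:QR}
(\norm{\omega}\circ F)\,\norm{DF}^n\le K\star F^*\omega\quad\text{almost everywhere},
\end{equation}
where $\norm\omega$ is the comass. The \emph{energy} of $F$ is the integral of $\norm{DF}^n$.

We show that Gromov's theorem for these curves holds under Bishop's hypothesis alone, and that this hypothesis is necessary. No geometric bound is placed on $N$, the form $\omega$ need not be closed or differentiable, and no orbit is assumed to be bounded. The terms in the statement are explained after it.

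\begin{theorem}\label{thm:main}
Let $K\ge1$ and let $\cF$ be a family of $K$-quasiregular $\omega$-curves $M\to N^+$. The following are equivalent:
\begin{itemize}
\item[(a)] the graphs of the maps in $\cF$ have locally uniformly bounded volume in $M\times N$;
\item[(b)] every sequence in $\cF$ has a nodally convergent subsequence.
\end{itemize}
In this case the subsequence $(F_k)$ and its limit $\hF\colon\hM\to N^+$ can be chosen so that
\begin{enumerate}
\item\label{it:finite} $\hF$ is non-constant on every bubble, and each point of $\hM^\circ=\hF^{-1}(N)$ has a neighborhood in $\hM$ which meets only finitely many strata and is covered by them;
\item\label{it:QR} $\hF$ is a $K$-quasiregular $\omega$-curve on each stratum; and
\item\label{it:mass} for every continuous $n$-form $\beta$ on $N$ and every $\zeta\in C_c(M\times N)$,
\[
\int_{F_k^{-1}(N)}\zeta(x,F_k(x))\,F_k^*\beta\ \longrightarrow\ \int_{\hM^\circ}\zeta(\pi(z),\hF(z))\,\hF^*\beta .
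\]
\end{enumerate}
\end{theorem}

Here $N^+=N\cup\{\infty_N\}$ is the one-point compactification of $N$, with $\infty_N$ isolated if $N$ is compact. By a \emph{Sobolev map} $F\colon M\to N^+$ we mean a continuous map which is in $W^{1,n}_{\rm loc}$ on $F^{-1}(N)$. It is a $K$-quasiregular $\omega$-curve if \eqref{eq:QR} holds on that set. This includes all curves $M\to N$. It also includes all proper curves from open subsets of $M$ into $N$, extended by $\infty_N$.

Let $J_F=|\Lambda^nDF|$ be the area element of $F$, and for $C\subset M\times N$ let $M(F,C)=\{x:(x,F(x))\in C\}$. Since \eqref{eq:QR} gives $J_F\le\norm{DF}^n\le KJ_F$, condition (a) is equivalent to
\[
\sup_{F\in\cF}\int_{M(F,C)}\norm{DF}^n<\infty\quad\text{for every compact }C\subset M\times N .
\]

We realize bubble trees inside products. Let $\bS^n=\R^n\cup\{\infty\}$, let $A$ be a countable set, possibly finite or empty, and let $A_0=A\sqcup\{0\}$. Put
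\[
Z=\prod_{a\in A_0}Z_a,\qquad Z_0=M,\qquad Z_a=\bS^n\ \text{ for }a\in A .
\]
A \emph{bubble tree over $M$} is a connected set $\hM\subset Z$ which is the closure of a union of \emph{strata} $M_a$, $a\in A_0$, where $M_a$ is obtained by fixing all coordinates except the $a$th. We identify $M_a$ with $Z_a$, call the strata with $a\neq0$ \emph{bubbles}, and write $\pi\colon Z\to M$ for the projection. The $a$th coordinate retracts $\hM$ onto $M_a$ and collapses each of the other strata to a point. Hence two strata share at most one point, and the strata form no cycles. If the strata are locally finite, $\hM$ is thus a bubble tree in the sense of \cite{PP}.

For each $p\in M$, fix a continuous map $\xi_p\colon M\to\bS^n$ which is a positively oriented normal chart near $p$, vanishes only at $p$, and equals $\infty$ off a compact set. A \emph{blow-up at $p$} is a sequence of maps
\[
T_k=(\xi_p-c_k)/r_k\colon M\to\bS^n,\qquad c_k\to0\text{ in }\R^n,\quad 0<r_k\to0 .
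\]
Two blow-ups are \emph{independent} if they are at different points or if
\begin{equation}\label{eq:indep}
\frac{r_k}{r_k'}+\frac{r'_k}{r_k}+\frac{|c_k-c_k'|}{r_k+r_k'}\to\infty .
\end{equation}

Sets converge in the sense of Kuratowski: $E_k\to E$ if every point of $E$ is the limit of a sequence $e_k\in E_k$, and all subsequential limits of such sequences lie in $E$. In a separable metric space every sequence of sets has a convergent subsequence, and limits are closed.

\begin{definition}
A sequence $(F_k\colon M\to N^+)$ \emph{converges nodally} to a continuous map $\hF\colon\hM\to N^+$ on a bubble tree if there are pairwise independent blow-ups $(T^a_k)$, $a\in A$, for which the sets
\[
\Gamma_k=\{(\bT_k(x),F_k(x)):x\in M\},\qquad \bT_k=(\mathrm{id},(T^a_k)_{a\in A})\colon M\to Z,
\]
converge in $Z\times N^+$ to the graph of $\hF$.
\end{definition}

In particular, $F_k(x_k)\to\hF(z)$ whenever $\bT_k(x_k)\to z$, also when $z$ is a nodal point. Together with \eqref{it:finite}, this is the no-neck property. For $A=\varnothing$, nodal convergence is locally uniform convergence.

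\begin{remark}
The value $\infty_N$ and infinite trees both occur. Consider the holomorphic curves $F_k(z)=(kz,R_k(kz))$ from $\C$ to $\C\times\bS^2$, where $R_k(w)=k^{-2}\sum_{j=1}^k(w-j)^{-1}$. By Stokes' theorem, the area of $R_k$ on $\{|w|<L+\frac12\}$ tends to $L$ times the area of $\bS^2$, so (a) holds. The limit on the base is $\infty_N$. For each $j\ge1$, the blow-up $k^2(kz-j)$ produces a bubble $w\mapsto(j,1/w)$ over the origin.
\end{remark}

\subsection{Unbounded distortion}

Inequality \eqref{eq:QR} controls both the deviation of $F$ from conformality and the angle between its tangent planes and $\omega$. Once the energy is bounded, only the angle needs uniform control. A Sobolev map has \emph{finite distortion} if $DF=0$ almost everywhere on $\{J_F=0\}$.

\begin{definition}\label{def:tame}
A sequence $(F_k\colon M\to N^+)$ of Sobolev maps of finite distortion is \emph{tame} if, for each compact $C\subset M\times N$, there is $\Lambda\geq 1$ such that, for all large $k$,
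\[
J_{F_k}\le\Lambda\star F_k^*\omega\ \text{ a.e.\ on }M(F_k,C)\qquad\text{and}\qquad\int_{M(F_k,C)}\norm{DF_k}^n\le\Lambda .
\]
\end{definition}

\begin{theorem}\label{thm:tame}
Every tame sequence has a subsequence converging nodally to a map $\hF$ which is a Sobolev map on each stratum and satisfies \eqref{it:finite} and \eqref{it:mass} of Theorem \ref{thm:main}. Suppose in addition that, for each compact $C$ and each $K'>K$, the maps $F_k$ satisfy \eqref{eq:QR} with constant $K'$ on $M(F_k,C)$ for large $k$. Then \eqref{it:QR} holds as well.
\end{theorem}

For instance, let $M$ and $N$ be closed, connected and oriented, with $m=n$. Then Gromov compactness, with additivity of the degree, holds for quasiregular mappings $M\to N$ of bounded energy, even if their distortions tend to infinity. The last part of the theorem allows the metrics and the form to depend on $k$, provided that they converge locally uniformly.

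The angle bound cannot be omitted. Take $\omega=dx_1\wedge\dots\wedge dx_n$ on $\R^{n+1}$ and $F_k(x)=(x,h_k(x))$, where the $h_k$ are smooth bumps of height one whose supports shrink to a point and whose energies tend to zero. Each $F_k$ is a quasiregular $\omega$-curve. No subsequence converges locally uniformly, and no blow-up produces a non-constant bubble.

\subsection{Finite bubble trees}

We return to the setting of \cite{PP}. Let $X$ be a \emph{nodal manifold}, that is, a connected, locally finite union of connected oriented Riemannian $n$-manifolds glued along a discrete set. Quasiregularity on $X$ is understood stratum by stratum. A sequence on $X$ is \emph{locally equibounded} if its energies are uniformly bounded on compact subsets of $X$.

Let $\hX$ be a nodal manifold obtained from $X$ by replacing each point of a closed discrete set $P$ with a finite tree of spheres, and let $\pi\colon\hX\to X$ collapse these trees. A $K$-quasiregular $\omega$-curve $\hF\colon\hX\to N$ is a \emph{finite nodal limit} of the $K$-quasiregular $\omega$-curves $F_k\colon X\to N$ if
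\[
F_k\to\hF\text{ locally uniformly on }X\setminus P\qquad\text{and}\qquad\star F_k^*\omega\weakstarto\pi_*(\star\hF^*\omega).
\]

\begin{corollary}\label{cor:finite}
Let $(F_k\colon X\to N)$ be a locally equibounded sequence of $K$-quasiregular $\omega$-curves. If $\bigcup_kF_k(C)$ has compact closure in $N$ for each compact $C\subset X$, then a subsequence has a finite nodal limit.
\end{corollary}

\begin{remark}
At a nodal point of $X$ the tree may have to be inserted between the strata, so one cannot always have $X\subset\hX$ as in the formulation in \cite{PP}. Indeed, join two Riemann spheres at $0$, and let $F_k(z)=kz$ on the first and $F_k(z)=z$ on the second. The limits on the two punctured spheres extend to the node with different values.
\end{remark}

It remains to decide when a single bounded orbit is enough. Let $\rho\colon[0,\infty)\to(0,1]$ be non-increasing. We say that $(N,\omega)$ is \emph{$\rho$-controlled} if $N$ is complete and connected, $\omega$ is $C^1$ with $0<\inf\norm\omega\le\sup\norm\omega\le1$, and there is $o\in N$ such that, at all points at distance $t$ from $o$,
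\[
\sec\le\rho(t)^{-2},\qquad\operatorname{inj}\ge\rho(t),\qquad\norm{d\omega}\le\rho(t)^{-1}.
\]

\begin{theorem}\label{thm:rho}
For all $2\le n\le m$ and all $\rho$ as above, the following are equivalent:
\begin{itemize}
\item[(a)] $\int_0^\infty\rho(t)^{n-1}\,dt=\infty$;
\item[(b)] for every $\rho$-controlled $(N,\omega)$, every $X$ and every $K\ge1$, each locally equibounded sequence of $K$-quasiregular $\omega$-curves $X\to N$ with one bounded orbit has a subsequence with a finite nodal limit.
\end{itemize}
\end{theorem}

The targets in \cite[Theorem 1.2]{PP} are those with constant $\rho$, with $d\omega=0$, and with an additional lower curvature bound.

\subsection{Related results}

Before \cite{PP}, bubble tree compactness was proved for quasiregular mappings between closed manifolds by Pankka and Souto \cite{PS}, and for associative Smith maps by Cheng, Karigiannis and Madnick \cite{CKM}. Ikonen \cite{Ikonen-rem} and Ikonen and Pim \cite{IP} obtain removability, rescaling and normality theorems for closed forms, under a uniform upper curvature bound and a uniform lower injectivity radius bound. For $n=2$ and compact targets, Liu, Yang and You \cite{LYY} allow non-closed forms. They prove $W^{1,2}$-compactness of almost calibrated maps away from concentration points, without constructing a nodal limit.

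The nearest relatives of Theorem \ref{thm:main} are the target-local and exhaustive compactness theorems of Fish \cite{Fish} and Fish and Hofer \cite{FH} for pseudoholomorphic curves. They rest on curvature estimates from minimal surface theory, which are not available here. They also let the conformal structure of the domain degenerate, whereas we fix $M$, as is done in \cite{PP}. For $n=2$, divergence conditions similar to that of Theorem \ref{thm:rho} are used by Groman \cite{Groman}.

\subsection{Outline of the proof}

We use neither surgery nor induction on a uniform energy gap; a general target has no such gap. The main step is Proposition \ref{prop:two-point}: if two colliding sequences of points have images which stay apart, then some blow-up with a non-constant limit separates the points. It is proved in a single chart of $N$, using a lower bound for area. We then extract a maximal independent family of blow-ups with non-constant limits. By the proposition, the limit of the sets $\Gamma_k$ is a graph. The properties of the limit map follow by arguments in charts.

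Several ingredients are borrowed. The area bound is the standard isoperimetric monotonicity argument, and isoperimetric inequalities for currents were brought to quasiregular curves by Ikonen \cite{Ikonen-push}. Condition \eqref{eq:indep} and the extraction scheme come from profile decompositions \cite{BC,Gerard}. Trees of spheres inside products of spheres are familiar from the moduli of stable rational curves \cite[Appendix D]{MS}.

\section{Preliminaries}

\subsection{Sobolev maps}

Let $\alpha$ be a constant $n$-form on $\R^m$ with $\norm\alpha\le1$. We use the following standard facts about $\R^m$-valued maps on oriented $n$-manifolds.

\begin{itemize}
\item[(S1)] If $G\in W^{1,n}$ has compact support, then $\int G^*\alpha=0$.
\item[(S2)] If $\eta\ge0$ is Lipschitz, then $D(\eta F)-\eta DF$ has rank at most one, and so
\[
|\star(\eta F)^*\alpha-\eta^n\star F^*\alpha|\le n\,|F|\,|d\eta|\,\eta^{n-1}\norm{DF}^{n-1}.
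\]
\item[(S3)] If $f_k\to f$ weakly in $W^{1,n}$, then the $n\times n$ minors of $Df_k$ converge weakly as measures to those of $Df$; see \cite[Chapter 8]{IM}. If the maps are continuous and also converge uniformly, it follows that $f_k^*\beta\weakstarto f^*\beta$ for every continuous $n$-form $\beta$.
\item[(S4)] Let $v\in W^{1,n}(B)$ be continuous on a ball $B=B(c,r)\subset\R^n$, and let $v_B$ be its mean. For each $\tau>0$ there is $t\in(r/2,r)$ with
\[
\sup_{\partial B(c,t)}|v-v_B|\le\tau\norm{Dv}_{L^n(B)}+\frac{C_\tau}{|B|}\int_B|v-v_B| ,
\]
where $C_\tau$ depends only on $\tau$ and the dimensions. This follows from Fubini's theorem and the compactness of the embedding $W^{1,n}(\bS^{n-1})\subset C(\bS^{n-1})$.
\end{itemize}
We also use the conformal invariance of the energy, and the facts that points have zero $n$-capacity and are removable for $W^{1,n}$.

\subsection{Isoperimetric inequalities}

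A ball $B=B(y,r)$ in a complete Riemannian manifold is \emph{regular} if $\sec\le(10r)^{-2}$ and $\operatorname{inj}\ge10r$ on $B(y,10r)$. All Euclidean balls are regular.

\begin{lemma}\label{lem:iso}
There is $\kappa=\kappa(n)$ such that, if $B$ is regular and $1\le j\le n$, every integral $j$-cycle $R$ in $\overline B$ bounds an integral current $S$ in $\overline B$ with $\mass(S)\le\kappa\,\mass(R)^{(j+1)/j}$.
\end{lemma}

\begin{proof}
The ball $\overline B$ is strongly convex. By Rauch's comparison theorem, the geodesic contraction of $\overline B$ to any of its points is $1$-Lipschitz at each time. Hence every integral cycle $R$ of positive dimension bounds a cone of mass at most $\diam(\spt R)\,\mass(R)$. In a complete metric space, such cone inequalities in dimensions $1,\dots,j$ imply the stated inequality, with a constant depending only on $j$ and the cone constants. This is Wenger's theorem \cite[Theorem 1.2]{Wenger}, which extends a result of Gromov \cite{Filling}.
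\end{proof}

\section{A lower bound for area}

\begin{lemma}\label{lem:area}
Let $B=B(y,r)$ be a regular ball, and let $\alpha$ be a $C^1$ $n$-form near $\overline B$ with $\norm\alpha\le1$ and $\norm{d\alpha}\le1/r$. Let $\Omega$ be an oriented Riemannian $n$-manifold without compact components. Let $F\colon\Omega\to B$ be a proper continuous $W^{1,n}_{\rm loc}$-map of finite distortion with $y\in F(\Omega)$ and $J_F\le\Lambda\star F^*\alpha$, where $\Lambda\ge1$. Then
\[
\int_\Omega J_F\ge c\,r^n,\qquad c=c(n,\Lambda)>0 .
\]
\end{lemma}

\begin{proof}
Let $u=d(y,F)$ and $\cA(s)=\int_{\{u<s\}}J_F$. By properness, $\cA(s)<\infty$ for $s<r$. Also $\cA(s)>0$ for $s>0$. Otherwise $F$ would be locally constant on $\{u<s\}$, and $F^{-1}(y)$ would be non-empty, open and compact.

Fix $0<s<s_1<t_1<t<r$, and let $W=\{u<t\}$. Choose smooth maps $F_i$ into $B$ which converge to $F$ uniformly and in $W^{1,n}$ near the compact set $\overline W$. Let $u_i=d(y,F_i)$, and let $P_i(\tau)$ be the parametrized $(n-1)$-area of $F_i$ on $W\cap\{u_i=\tau\}$. Since $d(y,\cdot)$ has unit gradient, $|du_i|$ times the area element of $F_i$ on a level set is at most $J_{F_i}$. The coarea formula and Sard's theorem thus give regular values $\tau_i\in(s_1,t_1)$ with
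\[
\limsup_{i\to\infty}P_i(\tau_i)\le\frac{\cA(t)-\cA(s)}{t_1-s_1}.
\]

For large $i$, the set $D_i=W\cap\{u_i\le\tau_i\}$ is a compact manifold with boundary which contains $\{u<s\}$. Since $F_i^*\alpha\to F^*\alpha\ge0$ and $J_{F_i}\to J_F$ in $L^1(W)$, the currents $R_i=(F_i)_\#[D_i]$ satisfy
\[
R_i(\alpha)\ge\cA(s)/\Lambda-o(1),\qquad\mass(R_i)\le\cA(t)+o(1),\qquad\mass(\partial R_i)\le P_i(\tau_i).
\]
Use Lemma \ref{lem:iso} to fill $\partial R_i$ by $S_i$, and then to fill $R_i-S_i$ by $Q_i$. Then
\[
R_i(\alpha)=S_i(\alpha)+Q_i(d\alpha)\le\mass(S_i)+\frac\kappa r\big(\mass(R_i)+\mass(S_i)\big)^{\frac{n+1}n}.
\]
Let $i\to\infty$, then $s_1\to s$ and $t_1\to t$, and finally $t\to s$. At each point $s$ where $\cA$ is differentiable, we obtain
\begin{equation}\label{eq:ode}
\frac{\cA(s)}\Lambda\le b+\frac\kappa r\big(\cA(s)+b\big)^{\frac{n+1}n},\qquad b=\kappa\,\cA'(s)^{\frac n{n-1}} .
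\end{equation}

We may assume that $\cA(r)^{1/n}\le r/(8\kappa\Lambda)$, since otherwise we are done. If $b\le\cA(s)$, the last term in the inequality \eqref{eq:ode} is then at most $\cA(s)/(2\Lambda)$. Hence $b\ge\cA(s)/(2\Lambda)$ in every case, and $(\cA^{1/n})'\ge c'(n,\Lambda)>0$ almost everywhere. As $\cA$ is non-decreasing, integration gives the claim.
\end{proof}

Let $(F_k)$ be tame, let $W\Subset M$ be open, and let $y\in N$. An \emph{adapted chart at $y$ over $W$} is a smooth bilipschitz identification of a relatively compact neighborhood of $y$ with $B^m(2)$, taking $y$ to $0$, with the following property. There are a constant form $\alpha$ with $\norm\alpha\le1$ and a number $\Lambda\ge1$ such that, for large $k$,
\begin{equation}\label{eq:chart}
J_{F_k}\le\Lambda\star F_k^*\alpha\ \text{ on }W_k=W\cap F_k^{-1}B^m(2),\qquad\int_{W_k}\norm{DF_k}^n\le\Lambda .
\end{equation}
In such a chart we always use the Euclidean metric.

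There are arbitrarily small adapted charts. Indeed, freezing the coefficients of $\omega$ at $y$ changes $\star F_k^*\omega$ by at most $\eps J_{F_k}$ over a small neighborhood of $y$. This error can be absorbed in the first inequality of Definition \ref{def:tame}. It then remains to rescale the chart and the form.

\begin{corollary}\label{cor:area}
For each adapted chart there is $c_1>0$ such that the following holds for large $k$. Let $D\Subset W$ be an open subset of a coordinate ball of $M$, let $x\in D$ satisfy $|F_k(x)|\le1$, and let $0<\gamma\le1$. If $F_k(\partial D)$ does not meet $B=B^m(F_k(x),\gamma)$, then $\int_{D\cap F_k^{-1}B}J_{F_k}\ge c_1\gamma^n$.
\end{corollary}

\begin{proof}
The map $F_k\colon D\cap F_k^{-1}B\to B$ is proper, so Lemma \ref{lem:area} applies.
\end{proof}

\section{Bubble trees generated by blow-ups}

For a blow-up $(T_k)$ at $p$, write $\sigma_k(x)=\exp_p(c_k+r_kx)$. For each $R>0$ and all large $k$, the map $\sigma_k$ is the inverse of $T_k\colon T_k^{-1}B^n(R)\to B^n(R)$, and its conformal distortion on $B^n(R)$ tends to one.

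In this section $(T^a_k)$, $a\in A$, is a countable family of pairwise independent blow-ups. We put $T_k^0=\sigma^0_k=\mathrm{id}_M$.

\begin{lemma}\label{lem:pair}
After passing to a subsequence, there are points $p_{ab}\in Z_a$, for distinct $a,b\in A_0$, with $p_{a0}=\infty$ and with the following property. Every subsequential limit $z\in Z$ of a sequence $(\bT_k(x_k))$ satisfies
\begin{equation}\label{eq:pair}
z_a=p_{ab}\quad\text{or}\quad z_b=p_{ba}\qquad\text{for all }a\ne b .
\end{equation}
Consequently,
\begin{equation}\label{eq:collapse}
T^b_k\circ\sigma_k^a\to p_{ba}\quad\text{locally uniformly on }Z_a\setminus\{p_{ab},\infty\}.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in A$, let $p_{0a}$ be the point at which $T^a$ is a blow-up. If $z_a\ne\infty$, then $z_0=p_{0a}$. This proves \eqref{eq:pair} for the pair $0,a$. It also proves it for two blow-ups at different points, with $p_{ab}=p_{ba}=\infty$.

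For blow-ups at the same point, $T^b_k=\lambda_kT^a_k+w_k$ with $\lambda_k>0$ and $w_k\in\R^n$. After passing to a subsequence and possibly exchanging $a$ and $b$, we have $\lambda_k\to\lambda\le1$ and $w_k\to w\in\bS^n$. By independence, $\lambda=0$ or $w=\infty$. In both cases $z_a\ne\infty$ implies $z_b=w$, so we take $p_{ab}=\infty$ and $p_{ba}=w$.

A diagonal argument handles all pairs, and \eqref{eq:collapse} follows from \eqref{eq:pair} by compactness.
\end{proof}

For $a\in A_0$, define a stratum and a countable subset of it by
\[
M_a=\{z\in Z: z_b=p_{ba}\text{ for all }b\ne a\},\qquad Q_a=\{p_{ab}:b\ne a\}.
\]
By \eqref{eq:collapse},
\begin{equation}\label{eq:generic}
\bT_k(\sigma^a_k(x_k))\to x\quad\text{whenever }x_k\to x\in M_a\setminus Q_a .
\end{equation}

\begin{lemma}\label{lem:tree}
The sets $\bT_k(M)$ converge to $\hM=\overline{\bigcup_aM_a}$, and $\hM$ is a bubble tree.
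\end{lemma}

\begin{proof}
By \eqref{eq:generic}, the limits of sequences $(\bT_k(x_k))$ include a dense subset of $\hM$, and hence all of $\hM$.

Conversely, let $z$ be a subsequential limit. For $a\ne b$, write $a\prec b$ if $z_b\ne p_{ba}$. We claim that $\prec$ is transitive. If $a\prec b\prec c$, then \eqref{eq:pair} gives $p_{bc}=z_b\ne p_{ba}$, so $a\ne c$. Applying \eqref{eq:pair} to a point of $M_a$ and the pair $b,c$ now gives $p_{ca}=p_{cb}\ne z_c$. Thus $a\prec c$.

Every finite non-empty set $H\subset A_0$ therefore has a maximal element $a$. This means that $z$ agrees with a point of $M_a$ in all coordinates from $H$. Hence $z\in\hM$.

Finally, any two points of $\hM$ are limits of points of $\bT_k(C)$ for some compact connected $C\subset M$. A subsequential limit of the sets $\bT_k(C)$ in the compact space $\pi^{-1}(C)$ is a continuum in $\hM$ containing both points. So $\hM$ is connected.
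\end{proof}

A \emph{box} is an open set $V=\{z\in Z: z_b\in V_b\text{ for }b\in H\}$, where $H\subset A_0$ is finite, $0\in H$, the sets $V_b\subset Z_b$ are open, and $V_0\Subset M$. Boxes form a basis for the topology of $Z$.

\begin{lemma}\label{lem:cutoff}
Let $V$ be a box, $z\in V$, and $\eps>0$. There are a neighborhood $V'\subset V$ of $z$ and, for large $k$, Lipschitz functions $\eta_k\colon M\to[0,1]$ with compact support in $\bT_k^{-1}V$ such that $\eta_k=1$ on $\bT_k^{-1}V'$ and $\norm{d\eta_k}_{L^n}\le\eps$.
\end{lemma}

\begin{proof}
For $b\in H$, choose a Lipschitz function $\eta^b\colon Z_b\to[0,1]$ with compact support in $V_b$, equal to $1$ near $z_b$, and with $\norm{d\eta^b}_{L^n}\le\eps/(2\#H)$. For $b\neq0$, take it constant near $\infty$. Then $\norm{d(\eta^b\circ T^b_k)}_{L^n}\to\norm{d\eta^b}_{L^n}$, and we may set $\eta_k=\prod_{b\in H}\eta^b\circ T_k^b$.
\end{proof}

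\section{Absence of necks}

In this section and the next, $(F_k)$ is a tame sequence. Fix functions $\varphi_i\in C_c^\infty(N)$, $i\ge1$, which separate the points of $N^+$ when extended by zero. For each $i$, the sequence $(\varphi_i\circ F_k)_k$ is bounded in $W^{1,n}_{\rm loc}(M)$.

From now on a blow-up may be defined only along a subsequence. It \emph{has limit} $f\colon\R^n\to N^+$ if $F_k\circ\sigma_k\to f$ almost everywhere. By Rellich's theorem, applied to the functions $\varphi_i\circ F_k\circ\sigma_k$, every blow-up has a limit along a further subsequence. We call a blow-up \emph{essential} if it has a limit which is not almost everywhere constant.

\begin{proposition}\label{prop:two-point}
Suppose that $x_k,x_k'\to p$ in $M$, while $F_k(x_k)\to y$ and $F_k(x'_k)\to y'\ne y$ in $N^+$. Then, along a subsequence, there is an essential blow-up $(T_k)$ at $p$ such that one of the points $T_k(x_k)$, $T_k(x'_k)$ is $0$ and the other has norm at least $1/2$.
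\end{proposition}

\begin{proof}
Suppose that there is no such blow-up. We will find annuli on which $F_k$ travels a definite distance inside one chart, while its area tends to zero.

We may assume that $y\in N$. Fix an adapted chart at $y$, over a neighborhood of $p$, whose closure does not contain $y'$. Define a map $h$ from $N^+$ to the unit sphere of $\R^{m+1}$ by
\[
h(w)=\Big(\sin(\pi|w|)\frac w{|w|},\ \cos(\pi|w|)\Big)\quad\text{for }w\in B^m(1),
\]
and by $h=(0,-1)$ elsewhere. It is Lipschitz in the chart and bilipschitz on $B^m(9/10)$. The maps $v_k=h\circ F_k$ are continuous and have bounded energy near $p$. Let $u_k=\min\{|F_k|,1\}$, with $u_k=1$ where $F_k$ is outside the chart. Then
\[
|u_k(x)-u_k(x')|\le|v_k(x)-v_k(x')|,\qquad u_k(x_k)\to0,
\]
and $u_k(x_k')=1$ for large $k$. We work in the coordinates $\xi_p$ and put $\ell_k=|x_k-x_k'|$. Below, $k$ is large and all constants are independent of $k$.

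\smallskip\noindent\textbf{Step I: a chain of spheres.}
Let $\theta_k$ be the supremum of the mean oscillations $|B|^{-1}\int_B|v_k-(v_k)_B|$ over all balls $B$ with center $x_k$ or $x_k'$ and radius at most $2\ell_k$. Then $\theta_k\to0$. Otherwise, balls with mean oscillation bounded from below would define, along a subsequence, an essential blow-up as in the statement.

For $c\in\{x_k,x_k'\}$ and $j\ge0$, let $B_j(c)=B(c,4^{-j}\ell_k)$. The means of $v_k$ over $B_j(c)$ and $B_{j+1}(c)$ differ by at most $C\theta_k$. So do its means over $B_0(x_k)$ and $B_0(x_k')$. Apply (S4) in each $B_j(c)$, with $\tau=\tau_k$ tending to zero so slowly that $C_{\tau_k}\theta_k\to0$. We obtain numbers $\eps_k\to0$ and spheres $S_j(c)$ about $c$, with radii $t_j\in(4^{-j}\ell_k/2,\,4^{-j}\ell_k)$, such that for all $j$
\begin{equation}\label{eq:chain}
\diam v_k\big(S_j(c)\cup S_{j+1}(c)\big)\le\eps_k,\qquad\diam v_k\big(S_0(x_k)\cup S_0(x'_k)\big)\le\eps_k,
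\end{equation}
and
\begin{equation}\label{eq:mean}
\frac1{|B_j(c)|}\int_{B_j(c)}|v_k-v_k(q)|\le\eps_k\qquad\text{for }q\in S_j(c).
\end{equation}

Pick $q_j\in S_j(c)$, and let $\lambda_j=u_k(q_j)$. Then $|\lambda_{j+1}-\lambda_j|\le\eps_k$, and $\lambda_j\to u_k(c)$ as $j\to\infty$. If $\lambda_0\ge1/2$ for $c=x_k$, then this sequence crosses the interval $[1/5,2/5]$. Otherwise $\lambda_0<3/5$ for $c=x_k'$, and that sequence crosses $[3/5,4/5]$. In either case we find a center $c$, fixed from now on, and indices $j_1<j_2$ with
\[
\lambda_j\le4/5\ \text{ for }j_1\le j\le j_2,\qquad|\lambda_{j_1}-\lambda_{j_2}|\ge1/6 .
\]

\smallskip\noindent\textbf{Step II: a part of the chain inside the chart.}
For $j_1\le j<j_2$, let $R_j$ be the closed annulus between $S_j$ and $S_{j+1}$. Call it \emph{bad} if $u_k\ge9/10$ somewhere on it. Since $u_k<17/20$ on $\partial R_j$, a bad annulus has an interior point at which $|F_k|=9/10$. Corollary \ref{cor:area} applies there with $\gamma=1/20$. By \eqref{eq:chart}, the number of bad annuli is therefore at most a constant $L$.

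The bad annuli change $\lambda_j$ by at most $L\eps_k$ in total, and the others form at most $L+1$ blocks of consecutive annuli. Put $\gamma=1/(28(L+1))$. Then some block $R_i,\dots,R_{i'-1}$ satisfies
\begin{equation}\label{eq:block}
|\lambda_i-\lambda_{i'}|\ge4\gamma,\qquad|F_k|<9/10\ \text{ on }R_i\cup\dots\cup R_{i'-1}.
\end{equation}
Since $\eps_k\to0$, we have $i'-i\ge3$. Let $D_k$ be the open annulus between $S_{i+1}$ and $S_{i'-1}$.

By \eqref{eq:chain}, the values of $|F_k|$ on the two boundary spheres of $D_k$ are within $\eps_k$ of $\lambda_i$ and $\lambda_{i'}$, respectively. Thus $|F_k(x)|=(\lambda_i+\lambda_{i'})/2$ for some $x\in D_k$, and $F_k(\partial D_k)$ does not meet $B^m(F_k(x),\gamma)$. By Corollary \ref{cor:area},
\begin{equation}\label{eq:lower}
\int_{D_k}J_{F_k}\ge c_1\gamma^n .
\end{equation}

\smallskip\noindent\textbf{Step III: closing the two ends.}
For $j\in\{i,i'-1\}$, let $w_j=F_k(q_j)$. Let $\eta_j$ be the function on $R_j$ which is affine in the radius, equals $1$ on the sphere shared with $\partial D_k$, and vanishes on the other boundary sphere. Then $|d\eta_j|\le2/t_j$. By \eqref{eq:block}, on $R_j$ we have $|F_k-w_j|^n\le C|v_k-v_k(q_j)|$. So \eqref{eq:mean} gives
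\[
\int_{R_j}|F_k-w_j|^n|d\eta_j|^n\le C\eps_k .
\]

Define $G\colon\R^n\to\R^m$ by $G=F_k$ on $D_k$ and $G=w_j+\eta_j(F_k-w_j)$ on these two annuli, with $G=w_i$ outside $S_i$ and $G=w_{i'-1}$ inside $S_{i'}$. Applying (S1) to $G-w_i$, we get $\int G^*\alpha=0$. Since $\eta_j^n\star F_k^*\alpha\ge0$, estimate (S2) and H\"older's inequality yield
\[
\frac1\Lambda\int_{D_k}J_{F_k}\le\int_{D_k}F_k^*\alpha\le n\sum_{j\in\{i,i'-1\}}\int_{R_j}|F_k-w_j|\,|d\eta_j|\,\norm{DF_k}^{n-1}\le C\eps_k^{1/n}.
\]
This contradicts \eqref{eq:lower} for large $k$.
\end{proof}

\section{Extraction of the bubbles}

\begin{proposition}\label{prop:maximal}
After passing to a subsequence, there is a countable family of pairwise independent essential blow-ups such that no essential blow-up along a further subsequence is independent of all of them.
\end{proposition}

\begin{proof}
Choose positive continuous functions $\psi_i$ on $M$, small enough that $\int_M\psi_i|d(\varphi_i\circ F_k)|^n\le2^{-i}$ for all $k$. For a blow-up $T$ at $p$ with limit $f$, set
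\[
e(T)=\sum_{i\ge1}\psi_i(p)\int_{\R^n}|d(\varphi_i\circ f)|^n .
\]
Then $e(T)>0$ if and only if $T$ is essential.

Let $T^1,\dots,T^l$ be pairwise independent blow-ups along a common subsequence, with limits $f^1,\dots,f^l$. We claim that
\begin{equation}\label{eq:sum}
e(T^1)+\dots+e(T^l)\le1 .
\end{equation}
Apply Lemma \ref{lem:pair} to this finite family, and take compact sets $C_a\subset\R^n\setminus Q_a$. By \eqref{eq:collapse}, the sets $\sigma^a_k(C_a)$ are pairwise disjoint for large $k$. Lower semicontinuity and conformal invariance of the energy give
\[
\sum_{a=1}^l\psi_i(p_{0a})\int_{C_a}|d(\varphi_i\circ f^a)|^n\le2^{-i}.
\]
Exhausting $\R^n\setminus Q_a$ and summing over $i$ proves \eqref{eq:sum}.

We now choose blow-ups inductively, starting from $I_0=\N$. Suppose that $T^1,\dots,T^l$ are defined along an infinite set $I_l$. Consider all essential blow-ups along infinite subsets of $I_l$ which are independent of $T^1,\dots,T^l$. If there are none, we are done. Otherwise let $e_l$ be the supremum of $e$ over them. Choose one of them, $T^{l+1}$, defined along $I_{l+1}\subset I_l$, with $e(T^{l+1})\ge e_l/2$.

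If the process does not stop, then $e_l\to0$ by \eqref{eq:sum}. Pass to a diagonal subsequence, and define the finitely many missing terms of each $T^l$ arbitrarily. An essential blow-up $T$ along a further subsequence which is independent of all $T^l$ would satisfy $0<e(T)\le e_l$ for every $l$. This is impossible.
\end{proof}

\section{Proof of the main theorem: Existence of nodal limits}

We first record a consequence of the definition. Suppose that $F_k\to\hF$ nodally, that $z\in\hM$, and that $U$ is a neighborhood of $\hF(z)$. Then every sufficiently small box $V$ about $z$ satisfies
\begin{equation}\label{eq:uniform}
F_k(\bT_k^{-1}V)\subset U\quad\text{for large }k .
\end{equation}
Otherwise, as $N^+$ is compact, the sets $\Gamma_k$ would accumulate at a point $(z,y)$ with $y\ne\hF(z)$.

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Take the blow-ups $(T^a)_{a\in A}$ from Proposition \ref{prop:maximal}. Pass to a subsequence for which Lemma \ref{lem:pair} holds and the sets $\Gamma_k$ converge to a closed set $\Gamma\subset Z\times N^+$. Since $N^+$ is compact, $\Gamma$ projects onto the bubble tree $\hM$ of Lemma \ref{lem:tree}.

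\smallskip\noindent\textbf{Step I: $\Gamma$ is a graph.}
Suppose that $(z,y),(z,y')\in\Gamma$ with $y\ne y'$. Choose $x_k$ and $x_k'$ such that $\bT_k(x_k)$ and $\bT_k(x_k')$ tend to $z$, while $F_k(x_k)\to y$ and $F_k(x_k')\to y'$. Let $T$ be the blow-up given by Proposition \ref{prop:two-point}.

By maximality, $T$ is not independent of some $T^a$. Along a subsequence we then have $T_k=L_k\circ T^a_k$, where the similarities $L_k$ converge to a similarity. Hence $T_k(x_k)$ and $T_k(x_k')$ have the same limit in $\bS^n$, contrary to the choice of $T$.

So $\Gamma$ is the graph of a map $\hF\colon\hM\to N^+$. This map is continuous, since $\Gamma$ is closed and $N^+$ is compact. Thus $F_k\to\hF$ nodally. By \eqref{eq:generic},
\begin{equation}\label{eq:conv}
F_k\circ\sigma^a_k\to\hF|_{M_a}\quad\text{uniformly on compact subsets of }M_a\setminus Q_a .
\end{equation}
As the blow-ups are essential, $\hF$ is non-constant on every bubble.

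\smallskip\noindent\textbf{Step II: local finiteness.}
Let $z\in\hM^\circ$. Fix an adapted chart at $\hF(z)$ over a neighborhood $W$ of $\pi(z)$. By \eqref{eq:uniform} there is a box $V\ni z$, with index set $H$, such that
\begin{equation}\label{eq:box}
V_0\subset W\qquad\text{and}\qquad F_k(\bT_k^{-1}V)\subset B^m(1)\ \text{ for large }k .
\end{equation}
We show that $V$ meets no stratum $M_a$ with $a\notin H$. Since the strata are closed and their union is dense in $\hM$, this will prove \eqref{it:finite}.

Suppose that $M_a$ meets $V$ and $a\notin H$. Then $M_a\subset V$. Let $f=\hF|_{M_a}$ and $f_k=F_k\circ\sigma_k^a$, and let $P=\{p_{ab}:b\in H\}$, a finite set containing $\infty$. By \eqref{eq:collapse}, each compact $C\subset\bS^n\setminus P$ satisfies $\sigma^a_k(C)\subset\bT_k^{-1}V$ for large $k$. So $f_k$ maps $C$ into $B^m(1)$, with energy at most $2\Lambda$.

By \eqref{eq:conv}, it follows that $f\in W^{1,n}(\bS^n,\R^m)$ and that $f_k\to f$ weakly in $W^{1,n}_{\rm loc}(\bS^n\setminus P)$. By (S3) we have $\star f^*\alpha\ge0$, and then $f^*\alpha=0$ by (S1). Using (S3) again, together with \eqref{eq:chart}, we get
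\begin{equation}\label{eq:zero}
\int_CJ_{f_k}\to0\quad\text{for every compact }C\subset\bS^n\setminus P .
\end{equation}

Since $f$ is continuous and non-constant, there is $x\notin Q_a$ for which $4\gamma:=\dist(f(x),f(P))>0$. Remove from $\bS^n$ small disjoint closed balls about the points of $P$. Choose them so that their boundaries avoid the countable set $Q_a$ and so that $f$ maps them into the $\gamma$-neighborhood of $f(P)$. The remaining set $D$ is a bounded domain in $\R^n$ containing $x$. By \eqref{eq:conv}, $f_k(\partial D)$ does not meet $B^m(f_k(x),\gamma)$ for large $k$. Corollary \ref{cor:area}, applied to $\sigma^a_k(D)$, now contradicts \eqref{eq:zero}.

\smallskip\noindent\textbf{Step III: the limit on the strata.}
Let $\Sigma$ consist of those points of $\hM^\circ$ which lie on two strata or are the point $\infty$ of a bubble. By Step II, $\Sigma$ is closed and discrete in $\hM^\circ$.

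Let $z\in\hM^\circ\setminus\Sigma$ lie on $M_a$. Choose an open set $O\Subset Z$ containing $z$ with $\overline O\cap\hM\subset M_a\cap\hM^\circ$. Let $B\subset M_a\cap O$ be a small closed ball about $z$ which does not contain $\infty$. We claim that $\bT_k(\sigma_k^aB)\subset O$ for large $k$. This set is connected, and it meets $O$ by \eqref{eq:generic}. If the claim failed, these sets would therefore accumulate at a point of $\partial O\cap\hM\subset M_a$ whose $a$th coordinate lies in $B$. This is impossible, since $B\subset O$.

It follows that $\bT_k\circ\sigma^a_k$ converges uniformly on $B$ to the inclusion $B\subset Z$. Hence $f_k=F_k\circ\sigma_k^a\to\hF$ uniformly on $B$. We may assume that the images lie in one chart. By tameness, the convergence is also weak in $W^{1,n}$. By (S3),
\begin{equation}\label{eq:weak}
f_k^*\beta\weakstarto\hF^*\beta\quad\text{in the interior of }B
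\end{equation}
for every continuous $n$-form $\beta$.

Now let $z\in\Sigma\cap M_a$. Take a compact neighborhood $B_0$ of $z$ in $M_a\cap\hM^\circ$ with $B_0\cap\Sigma=\{z\}$, and a compact neighborhood $C$ of $\pi(B_0)\times\hF(B_0)$ in $M\times N$. By lower semicontinuity, the energy of $\hF$ on each compact subset of $B_0\setminus\{z\}$ is at most the constant $\Lambda$ which Definition \ref{def:tame} assigns to $C$. As points are removable, $\hF$ is a Sobolev map on $M_a$.

Under the additional hypothesis of the theorem, let $K'>K$. The maps $f_k$ then satisfy \eqref{eq:QR} on $B$ with constant $K'$ for large $k$. For a continuous $\chi\ge0$ supported in the interior of $B$, lower semicontinuity and \eqref{eq:weak} give
\[
\int\chi\,(\norm\omega\circ\hF)\norm{D\hF}^n\le\liminf_{k\to\infty}\int\chi\,(\norm\omega\circ f_k)\norm{Df_k}^n\le K'\int\chi\,\hF^*\omega .
\]
Letting $K'\to K$ proves \eqref{it:QR}.

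\smallskip\noindent\textbf{Step IV: convergence of measures.}
We prove more generally that, for $\zeta\in C_c(Z\times N)$,
\begin{equation}\label{eq:mass}
\int_{F_k^{-1}(N)}\zeta(\bT_k,F_k)\,F_k^*\beta\to\int_{\hM^\circ}\zeta(z,\hF(z))\,\hF^*\beta .
\end{equation}
This contains \eqref{it:mass}, because $\pi\colon Z\to M$ is proper.

Let $z\in\Sigma$ and $\eps>0$. Take $V$ as in \eqref{eq:box}, and then $V'$ and $\eta_k$ from Lemma \ref{lem:cutoff}. Applying (S1) and (S2) to $\eta_kF_k$, we get
\[
\int_{\bT_k^{-1}V'}J_{F_k}\le\Lambda\int\eta_k^n\,F_k^*\alpha\le n\Lambda\int|d\eta_k|\,\norm{DF_k}^{n-1}\le n\Lambda^2\eps
\]
for large $k$. Thus a small neighborhood of $z$ contributes arbitrarily little to the left side of \eqref{eq:mass}. The same is true of the right side, by Steps II and III. Only finitely many $z\in\Sigma$ satisfy $(z,\hF(z))\in\spt\zeta$. After cutting off $\zeta$ near them, we may assume that there are none.

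By a partition of unity, two cases remain. If $\spt\zeta$ is disjoint from $\Gamma$, both sides of \eqref{eq:mass} vanish for large $k$. In the other case $\zeta$ is supported in $\{z\in O:z_a\in\operatorname{int}B\}\times N$, with $O$ and $B$ as in Step III. The left side then equals $\int_B\zeta(\bT_k\circ\sigma_k^a,f_k)\,f_k^*\beta$. The first factor converges uniformly, and \eqref{eq:weak} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (a) holds, every sequence in $\cF$ is tame. Theorem \ref{thm:tame} then gives (b) and \eqref{it:finite}--\eqref{it:mass}.

Suppose that (b) holds and (a) fails. Then there are a compact set $C\subset M\times N$ and a nodally convergent sequence $(F_k)$ in $\cF$ whose energies on $M(F_k,C)$ tend to infinity. The preimage of $C$ in $Z\times N$ is compact. To reach a contradiction, it suffices to find, for each $(z,y)\in Z\times N$, a neighborhood $O$ such that the energies of $F_k$ on $(\bT_k,F_k)^{-1}O$ are bounded for large $k$.

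If $(z,y)$ is not on the graph of the limit, it has a neighborhood which is disjoint from $\Gamma_k$ for large $k$. Otherwise, freeze the coefficients of $\omega$ in \eqref{eq:QR} to obtain a chart $B^m(1)$ at $y$ in which $\norm{DF_k}^n\le\Lambda\star F_k^*\alpha$, with $\alpha$ constant and $\norm\alpha\le1$. Take a box $V$ as in \eqref{eq:uniform} for this chart, and apply Lemma \ref{lem:cutoff} with $\eps=1$. By (S1) and (S2),
\[
\int\eta_k^n\norm{DF_k}^n\le\Lambda\int\eta_k^nF_k^*\alpha\le n\Lambda\Big(\int\eta_k^n\norm{DF_k}^n\Big)^{\frac{n-1}n}.
\]
Hence the energy of $F_k$ on $\bT_k^{-1}V'$ is at most $(n\Lambda)^n$, and we may take $O=V'\times N$.
\end{proof}

\section{Finite nodal limits}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Apply Theorem \ref{thm:main} on each stratum $M$ of $X$, and pass to a diagonal subsequence. By the hypothesis on the images, the limits omit $\infty_N$. By \eqref{it:finite} and the properness of $\pi$, only finitely many bubbles lie over each compact subset of $M$. Thus $Q_0$ is closed and discrete, and \eqref{eq:conv} gives locally uniform convergence off $Q_0$. For $\zeta_0\in C_c(M)$, apply \eqref{it:mass} with $\beta=\omega$ and $\zeta(x,y)=\zeta_0(x)\chi(y)$, where $\chi\in C_c(N)$ equals $1$ on $\bigcup_kF_k(\spt\zeta_0)$. This gives $\star F_k^*\omega\weakstarto\pi_*(\star\hF^*\omega)$ on $M$.

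We may also assume that, for each nodal point $p$ of $X$ and each stratum $M\ni p$, the points $\bT_k(p)$ converge to some $p_M\in\hM$. The limit map takes the value $\lim_kF_k(p)$ at $p_M$, and this value does not depend on $M$. Form $\hX$ from the disjoint union of the trees $\hM$ by identifying, for each $p$, the points $p_M$. The limit maps then glue to a finite nodal limit on $\hX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rho}]
\textbf{(a) implies (b).}
Let $u_k=d(o,F_k)$. Let $B$ be a ball in a stratum of $X$ such that $2B$ is relatively compact in a normal chart about its center. By (S4) and the Poincar\'e inequality, there are balls $B\subset D_k\subset2B$ with $\diam u_k(\partial D_k)\le C_0$, where $C_0$ does not depend on $k$.

Let $j\ge0$ be an integer with $\inf_Bu_k\le j$ and $j+1\le\sup_Bu_k$. Suppose that the interval $(j,j+1)$ does not meet $u_k(\partial D_k)$; this excludes at most $C_0+2$ values of $j$. Put $r=\rho(j+2)/10$. The function $u_k$ takes each of the values $j+r,\,j+3r,\dots$ below $j+1$ in $B$. We therefore find at least $1/(4r)$ disjoint balls of radius $r$, centered on $F_k(B)$ and contained in $\{j<d(o,\cdot)<j+1\}$.

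These balls are regular, they do not meet $F_k(\partial D_k)$, and $\norm{d\omega}\le1/r$ on them. Apply Lemma \ref{lem:area} to their preimages in $D_k$, with $\alpha=\omega$ and $\Lambda=K/\inf\norm\omega$. We get
\[
\int_{D_k\cap\{j<u_k<j+1\}}\norm{DF_k}^n\ge c\,\rho(j+2)^{n-1}.
\]
Summing over $j$, and using $\rho\le1$ for the excluded values, we obtain
\[
\sum_{\inf_Bu_k\,\le\, j\,\le\,\sup_Bu_k-1}\rho(j+2)^{n-1}\le C_1,
\]
with $C_1$ independent of $k$.

By (a), the full series diverges. So if $(u_k)$ is bounded at one point of $B$, it is uniformly bounded on $B$. Since $X$ is connected and one orbit is bounded, $(u_k)$ is locally uniformly bounded on $X$. As $N$ is complete, Corollary \ref{cor:finite} applies.

\smallskip\noindent\textbf{(b) implies (a).}
Suppose that $\int_0^\infty\rho^{n-1}<\infty$, and let
\[
f(t)=\int_0^\infty\frac{\rho(s)}{\cosh(t-s)}\,ds .
\]
This function is smooth, positive and bounded, and $|f'|,|f''|\le f$. By Young's inequality, $f\in L^{n-1}$. Since $\rho$ is non-increasing, $f(t)\ge\rho(t)/\cosh1$ for $t\ge1$. Modify $f$ on $[0,1]$ so that $f(t)=t$ near $0$, keeping it smooth and positive for $t>0$.

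Let $N$ be $\R^n$ with the complete metric $dt^2+f(t)^2g_{\bS^{n-1}}$, and let $o$ be the origin. The volume of $N$ is finite. The curvature operator has eigenvalues $-f''/f$ and, if $n\ge3$, $(1-f'^2)/f^2$. Moreover, $f$ varies by a bounded factor on intervals of bounded length in $[1,\infty)$. So, for large $t$, a ball of radius $f(t)$ centered at distance $t$ from $o$ has $|\sec|\le Cf(t)^{-2}$ and volume at least $cf(t)^n$. By the estimate of Cheeger, Gromov and Taylor \cite[Section 4]{CGT}, these two bounds give $\operatorname{inj}\ge c'f(t)$ at its center.

Hence there is $\delta\in(0,1)$ such that $\sec\le(\delta\rho(t))^{-2}$ and $\operatorname{inj}\ge\delta\rho(t)$ for all $t$. Multiply all distances by $1/\delta$. Since $\rho$ is non-increasing, $(N,\mathrm{vol}_N)$ is then $\rho$-controlled.

As $\int_1^\infty ds/f(s)=\infty$, the relation $\log|x|=\int_1^tds/f(s)$ defines a radial conformal diffeomorphism $G\colon\R^n\to N$. The maps $F_k(x)=G(kx)$ are $1$-quasiregular, have energy $\mathrm{vol}(N)$, and satisfy $F_k(0)=o$. But $F_k(x)\to\infty_N$ for every $x\ne0$, so no subsequence has a finite nodal limit. For $m>n$, use the same maps into $N\times\{0\}\subset N\times\R^{m-n}$, with $\omega$ the pull-back of $\mathrm{vol}_N$.
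\end{proof}

\end{document}
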